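\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\meas}{\mathrm m}
\newcommand{\dm}{\,\mathrm{dm}}
\newcommand{\Pm}{\{P_m\}_{m=1}^\infty}
\newcommand{\head}[1]{\medskip\noindent{\bf #1\quad}}

\title{An Elementary Construction of Invariant Line Fields on Non-Autonomous Julia Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Comerford proved that there is a bounded sequence of quadratic polynomials whose iterated Julia sets have positive area and support, at all but countably many of their points, an invariant sequence of measurable line fields. We give a short, self-contained proof. Our sequence consists of the polynomial $z+z^2$, occasionally followed by a translation and a rotation. Averaging over the rotation removes the need for distortion estimates, and one inequality per stage yields both the positive area and the line fields.
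\end{abstract}

\section{Introduction}

The no invariant line fields conjecture asserts that the only rational maps with a measurable invariant line field on the Julia set are the flexible Latt\`es maps (see \cite{McM}). Comerford \cite{Com2} showed that the analogous statement fails for bounded sequences of quadratic polynomials. His construction extends an example of a Julia set of positive area due to Benedicks, Jones, Jonsson and Yampolsky (see \cite{Com1}). It alternates between a hyperbolic and a parabolic polynomial, and uses linearizing coordinates, the distortion theorems for univalent maps, and an induction with eight hypotheses on a doubly indexed family of sets.

Here we prove the same theorem without these tools. Two ideas are kept from \cite{Com2}. One is to make points escape, at little cost in area, by translating them to the cusp of the Julia set of $z+z^2$. The other, which also appears in the work of Eremenko and Lyubich \cite{EL}, is to carry a line field forward along orbits on which the dynamics is injective. The simplification comes from averaging over rotations about the cusp, and from defining all the line fields by a single limit.

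The rest of this section fixes notation and states the theorem. Section 2 contains the proof, and ends with some remarks, one of which removes the countable exceptional set.

\subsection{Bounded Sequences and Their Julia Sets}

A sequence $\Pm$ of quadratic polynomials is \emph{bounded} if its coefficients are bounded and its leading coefficients are bounded away from $0$. For $0\le m\le n$, write
\[
Q_{m,n}=P_n\circ\cdots\circ P_{m+1},\qquad Q_n=Q_{0,n},
\]
with $Q_{m,m}$ the identity. The \emph{iterated Julia set} $\J_m$ is the set of points near which $\{Q_{m,n}\}_{n\ge m}$ is not a normal family. The \emph{iterated filled Julia set} $\K_m$ is the set of $z\in\C$ whose orbit $\{Q_{m,n}(z)\}_{n\ge m}$ is bounded. It is compact, and $Q_{m,n}^{-1}(\K_n)=\K_m$.

As in the classical case, $\J_m=\partial\K_m$. Indeed, the compositions tend to infinity locally uniformly outside $\K_m$ and are uniformly bounded on $\K_m$, so they are normal off $\partial\K_m$ and fail to be equicontinuous at each point of $\partial\K_m$.

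We write $\meas$ for planar Lebesgue measure. Images and preimages of null sets under a non-constant polynomial are null.

\subsection{Invariant Sequences of Line Fields}

A \emph{measurable line field} is a Beltrami form $\mu(z)\,\mathrm d\bar z/\mathrm dz$, where $\mu$ is Lebesgue measurable, has modulus $1$ on a set of positive area called its \emph{support}, and vanishes elsewhere. Its pullback by a polynomial $g$ is given by
\[
(g^*\mu)(z)=\mu(g(z))\,\frac{\overline{g'(z)}}{g'(z)},
\]
which is read as $0$ wherever $\mu(g(z))=0$.

\begin{definition}
A sequence $\{\mu_m\}_{m=0}^\infty$ of line fields is \emph{invariant} under $\Pm$ if $Q_{m,n}^*\mu_n=\mu_m$ at every point, whenever $0\le m<n$.
\end{definition}

There are explicit examples if the bounds on the coefficients are dropped. Pathirana \cite{Pat} constructs quadratic ones with $\infty$ in every iterated Julia set, and observes that the radial line field is invariant for the monomial examples of positive area due to Pathirana, Petersen and Vardakis \cite{PPV}. None of these sequences is bounded. The bounded case is the following result, which is Theorem 1.2 of \cite{Com2}.

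\begin{theorem}\label{main}
There is a bounded sequence $\Pm$ of quadratic polynomials, with an invariant sequence $\{\mu_m\}_{m=0}^\infty$ of measurable line fields, such that for every $m\ge0$ the set $\J_m$ has positive area, the support $\tilde\J_m$ of $\mu_m$ lies in $\J_m$, and $\J_m\setminus\tilde\J_m$ is at most countable.
\end{theorem}

\section{Proof of the Theorem}

Let $f(z)=z+z^2$, and let $f^n$ denote its $n$th iterate. Every member of our sequence will have the form
\begin{equation}\label{family}
P=\lambda(f-b),\qquad |\lambda|=1,\quad |b|<1,
\end{equation}
so the sequence will be bounded. Outside the disc $B=\{|z|\le3\}$ these polynomials satisfy $|P(z)|>|z|+2$, so an orbit is bounded exactly when it stays in $B$. They are also univalent on $D=\{|z|<\frac12\}$, since $f(z)-f(w)=(z-w)(1+z+w)$.

We shall arrange that $\K_0$ has empty interior and positive area, and that the orbit of almost every point of $\K_0$ eventually stays in $D$. Univalence on $D$ will then give the line fields.

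We need two classical facts about $f$, and we include direct proofs. The first is a form of the Leau--Fatou petal estimate (e.g.\ \cite{CG}). It concerns the set
\[
V=\{re^{i\theta}: 0\le 8r\le\sin^2\theta\}.
\]

\begin{lemma}\label{petal}
If $z\in V$, then $|f^n(z)|\le\frac14$ for all $n\ge0$, and $f^n(z)\to0$. We also have $f^n(z)\to0$ if $|z+\frac12|<\frac12$.
\end{lemma}

\head{Proof} We may assume $z\ne0$. The points $w_n=-1/f^n(z)$ satisfy
\begin{equation}\label{rec}
w_{n+1}=w_n+1+\frac1{w_n-1}.
\end{equation}
Let $z=re^{i\theta}\in V$ and $s=|\sin\theta|$. Then $|w_0|\ge8/s^2$. Since $s$ is the sine of the angle between $w_0$ and the real axis, $|w_0+n|\ge s\max(|w_0|,n)$. We claim that $|w_n-w_0-n|\le sn/2$, which is trivial for $n=0$. If it holds for $n$, then
\begin{equation}\label{large}
|w_n|\ge\frac s2\max(|w_0|,n)\ge\frac4s,
\end{equation}
so $|w_n-1|\ge2/s$, and (\ref{rec}) gives the claim for $n+1$. Thus (\ref{large}) holds for all $n$, which proves the first assertion.

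The condition $|z+\frac12|<\frac12$ means $\operatorname{Re}w_0>1$, and then (\ref{rec}) gives $\operatorname{Re}w_n>n+1$ by induction. $\Box$

\medskip
The second fact amounts to saying that the Julia set of $f$ has zero area (see \cite{Lyu} for a much more general result). For this particular polynomial it follows from a change of variables.

\begin{lemma}\label{null}
The set $X$ of points whose orbit under $f$ tends neither to $0$ nor to $\infty$ is null.
\end{lemma}

\head{Proof} The Borel set $X$ lies in $B\setminus V$, so in polar coordinates
\[
I:=\int_X\frac{\dm}{|z|^2}\le\int_0^{2\pi}\log\frac{24}{\sin^2\theta}\,\mathrm d\theta<\infty.
\]
Since $f^{-1}(X)=X$, the map $f:X\to X$ is two-to-one and onto, and $X$ is symmetric under $z\mapsto-1-z$. The symmetry gives $\int_X|1+z|^{-2}\dm=I$. Changing variables by $f$ and expanding the square, we get
\[
2I=\int_X\left|\frac{f'}{f}\right|^2\dm
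=\int_X\left|\frac1z+\frac1{1+z}\right|^2\dm
=2I+2\int_X\frac{|z+\frac12|^2-\frac14}{|f(z)|^2}\dm.
\]
So the last integral vanishes. By Lemma \ref{petal} its integrand is positive on $X$, except on the circle $|z+\frac12|=\frac12$. Hence $\meas(X)=0$. $\Box$

\medskip
The next lemma is the key step. After many iterations of $f$, a typical point is either outside $B$ or very close to $0$. A point very close to $0$ is sent into $V$ by most rotations, whatever its argument.

\begin{lemma}\label{rotate}
Let $Q$ be a non-constant polynomial, let $b_n\to0$ in $\C$, and let $\varepsilon>0$. For every sufficiently large $n$ there is $\lambda$ with $|\lambda|=1$ and
\[
\meas\bigl\{z\in\C:\lambda\bigl(f^n(Q(z))-b_n\bigr)\in B\setminus V\bigr\}<\varepsilon.
\]
\end{lemma}

\head{Proof} Let $p(\zeta)\in[0,1]$ be the proportion of $\lambda$ on the unit circle for which $\lambda\zeta\in B\setminus V$. Outside $B$ we have $p=0$. On $B$, $p(\zeta)$ is the proportion of angles $\theta$ with $\sin^2\theta<8|\zeta|$, so $p(\zeta)\to p(0)=0$ as $\zeta\to0$. By Fubini's theorem, the average over $\lambda$ of the area in question is
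\[
\int_\C p\bigl(f^n(Q(z))-b_n\bigr)\dm.
\]
By Lemma \ref{null} the integrand tends to $0$ almost everywhere. Once $|b_n|<1$, it vanishes outside the compact set $Q^{-1}(B)$. By dominated convergence the average tends to $0$, and some $\lambda$ does at least as well as the average. $\Box$

\head{Proof of Theorem \ref{main}} Let $\Delta_1,\Delta_2,\dots$ list the open discs with rational radius and centre in $\Q+i\Q$. We choose the sequence in stages, and the purpose of stage $k$ is to make one point of $\Delta_k$ escape.

\head{Stage $k$} Let $Q$ be the composition of the polynomials chosen so far (the identity if $k=1$). By Lemma \ref{null}, the open set $Q(\Delta_k)$ contains a point $a\notin X$. Put $b_n=f^n(a)$ if $f^n(a)\to0$, and $b_n=0$ if $f^n(a)\to\infty$. For large $n$ we have $|b_n|<1$, and $f^n(a)-b_n$ is either $0$ or outside $B$. Fix such an $n\ge2$ for which Lemma \ref{rotate}, with $\varepsilon=2^{-k-1}\meas(V)$, provides a rotation $\lambda$.

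Append to the sequence $n-1$ copies of $f$ followed by $\lambda(f-b_n)$, and call the time reached $M_k$. Then $Q_{M_k}=\lambda(f^n\circ Q-b_n)$, so
\begin{equation}\label{loss}
\meas(E_k)<2^{-k-1}\meas(V),\qquad\text{where } E_k=Q_{M_k}^{-1}(B\setminus V).
\end{equation}
The open set $Q_{M_k}(\Delta_k)$ contains either a point outside $B$, or $0$ and hence a positive real number. Such points tend to infinity under $f$. We finish the stage by appending copies of $f$ until the orbit of some point of $\Delta_k$ has left $B$.

\head{The Julia Sets} By construction $\K_0$ contains no $\Delta_k$, so it has empty interior. As $Q_m^{-1}(\K_m)=\K_0$, the same is true of every $\K_m$. Hence $\J_m=\K_m=Q_m(\K_0)$.

Put $M_0=0$. Since $P_n=f$ for $M_{k-1}<n<M_k$, Lemma \ref{petal} shows that if $Q_{M_{k-1}}(z)\in V$, then
\begin{equation}\label{trap}
Q_n(z)\in D\quad\text{for } M_{k-1}\le n<M_k,\qquad\text{and}\qquad Q_{M_k}(z)\in B.
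\end{equation}
If moreover $z\notin E_k$, then $Q_{M_k}(z)\in V$. By induction, a point of $V\setminus\bigcup_kE_k$ is in $V$ at every time $M_k$, and so belongs to $\K_0$. By (\ref{loss}), $\meas(\K_0)\ge\frac12\meas(V)>0$. Thus every $\J_m$ has positive area.

By (\ref{loss}) and the Borel--Cantelli lemma, almost every $z\in\K_0$ lies in only finitely many $E_k$. The orbit of such a point stays in $B$, so $Q_{M_k}(z)\in V$ for all large $k$. By (\ref{trap}), $Q_n(z)\in D$ for all large $n$. Taking images under $Q_m$, we conclude that
\begin{equation}\label{eventual}
\text{for almost every } z\in\J_m,\quad Q_{m,n}(z)\in D\ \text{ for all large } n.
\end{equation}

\head{The Line Fields} Define Borel line fields $\nu_n$, supported on all of $\C$, as follows. Let $\nu_0=1$. On $P_{n+1}(D)$, let $\nu_{n+1}$ be the pushforward of $\nu_n$ by the univalent map $P_{n+1}|_D$, and elsewhere let $\nu_{n+1}=1$. Then
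\begin{equation}\label{local}
P_{n+1}^*\nu_{n+1}=\nu_n\quad\text{on } D.
\end{equation}

Let $Z_m$ be the countable set of $z\in\C$ such that $Q_{m,n}(z)$ is a critical value of $Q_n$ for all large $n$. By the chain rule and the surjectivity of $Q_m$, it contains the critical points in $\C$ of every $Q_{m,n}$. Put $\tilde\J_m=\J_m\setminus Z_m$, and note that $Q_{m,l}^{-1}(\tilde\J_l)=\tilde\J_m$ for $m\le l$. Fix a non-principal ultrafilter $\omega$ on $\mathbb N$ and set
\[
\mu_m(z)=
\begin{cases}
\displaystyle\lim_{n\to\omega}\,(Q_{m,n}^*\nu_n)(z), & z\in\tilde\J_m,\\[1ex]
0, & z\notin\tilde\J_m.
\end{cases}
\]
The terms lie on the unit circle, which is compact, so the limit exists and $\mu_m$ has support exactly $\tilde\J_m$. Letting $n\to\omega$ in the identity
\[
Q_{m,l}^*(Q_{l,n}^*\nu_n)=Q_{m,n}^*\nu_n
\]
gives $Q_{m,l}^*\mu_l=\mu_m$ on $\tilde\J_m$, and elsewhere both sides vanish. So the sequence is invariant.

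Finally, by (\ref{local}), the terms of index $n$ and $n+1$ in the limit agree whenever $Q_{m,n}(z)\in D$. By (\ref{eventual}), the terms are therefore eventually constant for almost every $z\in\tilde\J_m$. Thus on $\tilde\J_m$ the function $\mu_m$ is almost everywhere an ordinary limit of Borel functions, and so it is Lebesgue measurable. $\Box$

\bigskip
Three remarks may be added; the proof above does not depend on them. First, the ultrafilter serves only to define $\mu_m$ on a null set, where \cite{Com2} instead chooses a point from each grand orbit. Taking the ordinary limit where it exists, and $0$ elsewhere, gives invariant Borel line fields supported on almost all of each $\J_m$.

Secondly, the proof of Lemma \ref{rotate} works equally well if we average over any fixed arc of the unit circle. At each stage we may therefore take $\lambda$ as close to $1$, and $b_n$ as close to $0$, as we wish. So, like the example in \cite{Com2}, ours can be made an arbitrarily small perturbation of the constant sequence $f$.

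Lastly, it is suggested in \cite{Com2} that one should be able to keep the critical points off the iterated Julia sets. A small change to the stages achieves this. List all pairs $(l,x)$, with $l\ge0$ an integer and $x\in\Q+i\Q$, as $(l_k,x_k)$, where $l_k<k$ and $x_1=0$. At stage $k$, take $a$ to be the current position of the orbit which starts from $x_k$ at time $l_k$. We need $a\notin X$; this is true for $k=1$, and each stage will arrange it for the next.

After choosing $n$ and $\lambda$, add a small constant $t$ to $P_{M_k}$. The boundary of $B\setminus V$ is null, so $\meas(E_k)$ is continuous in $t$ by dominated convergence. Hence (\ref{family}) and (\ref{loss}) persist for $t$ in a disc about $0$. The values of $t$ in this disc for which $\lambda(f^n(a)-b_n)+t$ escapes under $f$ form an open set, which contains all small $t>0$. Since $l_{k+1}\le k<M_k$, the point $Q_{l_{k+1},M_k}(x_{k+1})$ equals $t$ plus a constant. By Lemma \ref{null}, we can choose $t$ in the open set so that this point, and hence its orbit under $f$, lies outside $X$. We then append copies of $f$ until the orbit of $x_k$ has left $B$.

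Now no $\K_m$ meets $\Q+i\Q$, so these sets again have empty interior and the rest of the proof is unchanged. In addition, the critical point $-\frac12$ escapes from every starting time, so $Z_m$ does not meet $\J_m$. Thus Theorem \ref{main} holds with $\tilde\J_m=\J_m$ for every $m\ge0$.

\end{document}
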